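\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{On the frequencies at which a nonlinear medium\\ confines its second harmonic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A medium with a quadratic response, probed at frequency $\omega$, produces a wave at frequency $2\omega$. If this wave can stay inside the medium, $\omega$ is called a generalized transmission eigenvalue. Cakoni, Hovsepyan, Lassas and Vogelius proved that small eigenvalues require fields of size at least $c/\omega^2$, and conjectured that for a slab all small frequencies are eigenvalues. Existence has so far been proved only for homogeneous slabs, on a bounded frequency interval, with computer assistance. We prove that for a symmetric slab every $\omega>0$ is an eigenvalue, with an unbounded set of eigenfunctions, and that the rate $\omega^{-2}$ is attained. For an arbitrary slab, every frequency above an explicit threshold is an eigenvalue. For a generic slab, however, the conjecture is false and the lower bound holds with an arbitrarily large constant. For a spherically symmetric medium with proportional susceptibilities we determine the positive eigenvalues of the radial problem exactly. No computer assistance is used.
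\end{abstract}

\section{Introduction}

In second-harmonic generation a crystal converts part of a monochromatic beam into light of twice the frequency \cite{boyd}. We work with the scalar model of this process studied in \cite{CHLV}. The medium occupies a bounded region $D$, and the amplitudes $u_1,u_2$ of the fields at frequencies $\omega$ and $2\omega$ satisfy
\begin{equation}\label{SHG}
\begin{cases}
\Delta u_1+\omega^2qu_1=-\omega^2\chi_1u_2\overline u_1,\\
\Delta u_2+4\omega^2qu_2=-\omega^2\chi_2u_1^2 .
\end{cases}
\end{equation}
Here $q$ is the relative permittivity and $\chi_1,\chi_2$ are the nonlinear susceptibilities. Outside $D$ the permittivity is constant and the susceptibilities vanish.

\medskip\noindent
{\bf Confinement of the Second Harmonic.} In a scattering experiment $u_1$ is the sum of an incident and an outgoing wave, while $u_2$ is purely outgoing. An observer sees no second harmonic precisely when $u_2=\partial_\nu u_2=0$ on $\partial D$. Following \cite{CHLV}, we call $\omega$ a \emph{generalized transmission eigenvalue}, or simply an eigenvalue, if \eqref{SHG} has a nontrivial solution in $D$ with these boundary values. For a slab, and for radial fields in a ball, every such solution extends to a solution of the scattering problem (cf.\ \cite{ABCHV}).

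The corresponding notions for linear media are surveyed in \cite{CCH,CV}. Recent work on direct and inverse scattering for \eqref{SHG} includes \cite{DM,MMS}. Two papers are closest to the present one. Cakoni, Hovsepyan, Lassas and Vogelius \cite{CHLV} introduced the eigenvalue problem and proved a lower bound for the eigenfunctions at low frequencies. They asked whether eigenfunctions of that size exist or the bound can be improved, and conjectured existence in one dimension. Ayala, Blanco, Cakoni, Hovsepyan and Vogelius \cite{ABCHV} confirmed the conjecture for constant coefficients. Using interval arithmetic, they constructed one branch of eigenfunctions for $0<\sqrt q\,\omega\le2.03$. They also remark, without giving details, that their method yields a continuum of eigenvalues for a ball.

Here we treat variable coefficients and all positive frequencies. Instead of following a branch, we fix $\omega$ and look for eigenfunctions of very large amplitude. These have enough structure to be located by topological shooting arguments.

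\section{Formulation of the Problem and Main Results}

Throughout the paper $\omega$ is real, and
\begin{equation}\label{ass}
q,\chi_1,\chi_2\in L^\infty(0,1)\ \text{ are real and bounded below by a positive constant.}
\end{equation}
Let $0<\omega_1<\omega_2<\dots$ be the frequencies at which
\[
z''+4\omega^2qz=0,\qquad z(0)=z(1)=0
\]
has a nontrivial solution. For $q=1$ these are $\omega_n=n\pi/2$.

\subsection{About the eigenvalues of a slab}

The one-dimensional problem is
\begin{equation}\label{slab}
\begin{cases}
u_1''+\omega^2qu_1=-\omega^2\chi_1u_2\overline u_1&\text{in }(0,1),\\
u_2''+4\omega^2qu_2=-\omega^2\chi_2u_1^2&\text{in }(0,1),\\
u_2=u_2'=0&\text{at }0\text{ and }1 .
\end{cases}
\end{equation}
An eigenfunction is a nonzero solution $\bm u=(u_1,u_2)\in H^2\times H^2$. As in \cite{CHLV}, we measure it in $X=H^2\times L^2$. The weak solutions considered there belong to $H^2\times H^2$, so the two notions agree. For $q\in C^1[0,1]$, the main theorem of that paper \cite[Theorem 2.4]{CHLV} gives $c>0$ such that, for all small $\omega$, every eigenfunction satisfies
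\begin{equation}\label{lower}
\|\bm u\|_X\ge c/\omega^{2}.
\end{equation}
Conjecture 2.7 of \cite{CHLV} asserts that, for positive and possibly variable $\chi_1,\chi_2$, all sufficiently small $\omega>0$ are eigenvalues. Our first result shows that symmetric media have this property at every frequency, and that the rate in \eqref{lower} is optimal.

\begin{theorem}\label{THM sym}
Assume \eqref{ass}. Suppose that $\chi_1,\chi_2\in C^2[0,1]$ and that $q,\chi_1,\chi_2$ are even about $x=\frac12$. Then every $\omega>0$ is an eigenvalue of \eqref{slab}, and its eigenfunctions form an unbounded subset of $X$. Moreover, there is a constant $C$ such that every $\omega\in(0,\omega_2]$ has an eigenfunction with $\|\bm u\|_X\le C/\omega^2$.
\end{theorem}

Above $\omega_2$ neither symmetry nor regularity is needed.

\begin{theorem}\label{THM high}
Assume \eqref{ass}. Every $\omega>\omega_2$ is an eigenvalue of \eqref{slab}, and its real-valued eigenfunctions form an unbounded subset of $X$.
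\end{theorem}

At low frequencies the symmetry assumption cannot simply be dropped. For an integer $r\ge0$ let $\mathcal M^r$ be the open subset of $C^r[0,1]^2$ formed by the pairs $(\chi_1,\chi_2)$ of positive functions.

\begin{theorem}\label{THM generic}
Fix $r\ge0$ and a positive $q\in C^1[0,1]$. For all $(\chi_1,\chi_2)$ in a residual, hence dense, subset of $\mathcal M^r$:
\begin{enumerate}
\item[(i)] the problem \eqref{slab} has at most countably many eigenvalues in $(0,\omega_1]$;
\item[(ii)] for \emph{every} $c>0$ there is $\delta>0$ such that \eqref{lower} holds for all eigenfunctions with $0<\omega<\delta$.
\end{enumerate}
\end{theorem}

Thus the conjecture, in the generality in which it was stated, is false. It fails even for arbitrarily small perturbations of the homogeneous media of \cite{ABCHV}.

\subsection{About the eigenvalues of a spherically symmetric medium}

Let $D$ be the unit ball of $\RR^3$, and let the coefficients and the fields depend only on the radius $x$. After multiplying the fields by $x$ one obtains
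\begin{equation}\label{ball}
\begin{cases}
u_1''+\omega^2qu_1=-\omega^2x^{-1}\chi_1u_2\overline u_1&\text{in }(0,1),\\
u_2''+4\omega^2qu_2=-\omega^2x^{-1}\chi_2u_1^2&\text{in }(0,1),\\
u_1(0)=u_2(0)=u_2(1)=u_2'(1)=0 .
\end{cases}
\end{equation}
The bound \eqref{lower} is proved in \cite{CHLV} for this problem too. For proportional susceptibilities we can exclude eigenfunctions of every size, up to a sharp threshold.

\begin{theorem}\label{THM ball}
Assume \eqref{ass}.
\begin{enumerate}
\item[(i)] Every $\omega>\omega_1$ is an eigenvalue of \eqref{ball}, and its real-valued eigenfunctions form an unbounded subset of $X$.
\item[(ii)] If $\chi_1/\chi_2$ is constant, then \eqref{ball} has no eigenvalue in $(0,\omega_1]$.
\end{enumerate}
\end{theorem}

For a homogeneous ball with $q=1$, the positive eigenvalues of \eqref{ball} are therefore exactly the numbers $\omega>\pi/2$.

\begin{remark}\normalfont
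We do not determine the eigenvalues of a nonsymmetric slab in $(\omega_1,\omega_2]$, nor whether the countable set in Theorem~\ref{THM generic} is nonempty. The fields we construct are very strong, and the theorems are statements about the model \eqref{SHG}.
\end{remark}

Section~\ref{S3} contains the short proof of Theorem~\ref{THM ball}(ii). Section~\ref{S4} describes large real solutions, which are used in Section~\ref{S5} to prove Theorems~\ref{THM high} and \ref{THM ball}(i). Theorems~\ref{THM sym} and \ref{THM generic} are proved in Sections~\ref{S6} and \ref{S7}.

\section{Proof of Theorem~\ref{THM ball}(ii)}\label{S3}

Put $u=\omega^2u_1$, $w=-\omega^2u_2$ and $p=\omega^2q$. The equations in \eqref{slab} become
\begin{equation}\label{sys}
u''+pu=\chi_1w\overline u,\qquad w''+4pw=\chi_2u^2 ,
\end{equation}
and make sense also for $\omega=0$. In the radial case $\chi_j$ is replaced by $\chi_j/x$, here and in the formulas below. The system is invariant under the rotations $(u,w)\mapsto(e^{i\theta}u,e^{2i\theta}w)$. We call a solution \emph{essentially real} if some rotation makes it real.

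Let $z$ solve $z''+4pz=0$, $z(0)=0$, $z'(0)=1$. Whenever $w(0)=0$,
\begin{equation}\label{wronsk}
w'(x)z(x)-w(x)z'(x)=\int_0^xz\,\chi_2u^2\,dt .
\end{equation}
The second part of the next lemma is the argument of \cite[Lemma 2.8]{CHLV}.

\begin{lemma}\label{LEM real}
Let $(u,w)$ be a nontrivial solution of \eqref{sys} with the boundary conditions of \eqref{slab} or \eqref{ball}.
\begin{enumerate}
\item[(i)] If $\Im(\overline uu')$ vanishes at $x=1$, or at $x=0$ in the case of the slab, then $(u,w)$ is essentially real.
\item[(ii)] If $0\le\omega\le\omega_1$, then $(u,w)$ is not essentially real.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a rotation makes all Cauchy data at that endpoint real, and uniqueness applies. In (ii), $z>0$ on $(0,1)$, so for a real solution \eqref{wronsk} at $x=1$ gives $u=0$, and then $w=0$.
\end{proof}

Now suppose $\chi_1=\gamma\chi_2$ in the radial problem, with $\gamma$ constant. By \eqref{sys}, the quantity $\Im(\overline uu')+\gamma\Im(\overline ww')$ has zero derivative. This is the classical Manley--Rowe relation \cite{boyd}. The quantity vanishes at $x=0$, so $\Im(\overline uu')(1)=0$. Lemma~\ref{LEM real} then excludes $\omega\le\omega_1$, which proves Theorem~\ref{THM ball}(ii).

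\section{The structure of large real solutions}\label{S4}

In this section $p,\chi_1,\chi_2$ are defined on $\RR$ and lie between two positive constants. A solution means a maximally extended real solution of \eqref{sys} with $u\not\equiv0$. Its \emph{state} is $(u,u',w,w')$, and $S(x)$ is the norm of the state. Every statement has a mirror image, obtained by reversing $x$.

Let $z_y$ solve $z''+4pz=0$, $z(y)=0$, $z'(y)=1$, and let $\tau(y)$ be its first zero to the right of $y$. The map $\tau$ is an increasing homeomorphism of $\RR$. Fix $d\in(0,1]$ so small that, for $V=p$ and $V=4p$, the solutions $\varphi,\psi$ of $v''+Vv=0$ with Cauchy data $(1,0)$ and $(0,1)$ at any point $y$ satisfy $\frac12\le\varphi,\psi'\le1$ on $[y-d,y+d]$. In particular $\tau(y)>y+d$.

If $w(y)=0$, then
\begin{equation}\label{duh}
w(x)=w'(y)z_y(x)+\int_y^xz_t(x)\chi_2u^2\,dt,
\end{equation}
and the integral is positive for $y<x\le\tau(y)$. Hence the zeros of $w$ are isolated, and $w>0$ on both sides of a \emph{double zero}, that is, a point where $w=w'=0$. An open interval between consecutive zeros of $w$ is a \emph{hump} if $w>0$ on it and a \emph{well} if $w<0$. A well is \emph{thin} if it contains at most one zero of $u$.

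A solution continues as long as $w$ is bounded. It follows from \eqref{duh} that a hump starting at $y$ ends beyond $\tau(y)$, and that a zero $y$ with $w'(y)<0$ starts a well which ends before $\tau(y)$. The ends of a well are simple zeros, and $w$ is convex on it.

We begin with an estimate in the spirit of Keller \cite{keller} and Osserman \cite{osserman}.

\begin{lemma}\label{LEM KO}
There is a constant $K$ with the following property. If a solution exists and has $w\ge0$ on $[x_0,x_0+r]$, where $r\le d$, and if $uu'\ge0$ at $x_0$, then $|u|\ge\frac12|u(x_0)|$ on this interval and $|u(x_0)|\le Kr^{-2}$.
\end{lemma}

\begin{proof}
We may assume $u(x_0)>0$. Let $v=u/\varphi$, with $\varphi$ as above for $V=p$ and $y=x_0$. Then $(\varphi^2v')'=\chi_1w\varphi^2v$ and $v'(x_0)\ge0$, so $v$ is nondecreasing. This gives the first assertion.

Let $[x,x+2s]\subset[x_0,x_0+r]$. Testing the equation for $w$ with a bump function supported in $[x,x+s]$ gives $\int_x^{x+s}w\ge cs^3v(x)^2$. The equation for $v$ then gives $v(x+2s)\ge cs^4v(x)^3$. Thus $v$ doubles within a distance $Cv(x)^{-1/2}$ of $x$. Since $v$ is bounded, summing a geometric series yields $r\le Cv(x_0)^{-1/2}$.
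\end{proof}

Together with its mirror image, the lemma shows that, for $r\le d$,
\begin{align}
w\ge0\text{ on }[x-r,x+r]\quad&\Longrightarrow\quad|u(x)|\le Kr^{-2},\label{KO}\\
w\ge0\text{ on }[x,x+r]\quad&\Longrightarrow\quad\max_{[x,x+r]}|u|\le2\max\{|u(x)|,|u(x+r)|\}.\label{MP}
\end{align}
Consider the open set of states
\[
\mathcal E=\{w>0,\ w'>0,\ uu'>0,\ |u|>2Kd^{-2}\}.
\]

\begin{lemma}\label{LEM blow}
If the state at $x_0$ lies in $\overline{\mathcal E}$, then the solution blows up in $(x_0,x_0+d]$, and neither $u$ nor $w$ vanishes to the right of $x_0$. Conversely, if a solution blows up as $x\uparrow x_*$, then its state lies in $\mathcal E$ for $x$ near $x_*$.
\end{lemma}

\begin{proof}
In the first case, variation of constants gives $w>0$ on $(x_0,x_0+d]$ as far as the solution exists, and Lemma~\ref{LEM KO} applies. In the second case $w$ is unbounded, so variation of constants gives $\int^{x_*}(x_*-t)u^2dt=\infty$ and then $w,w'\to+\infty$. Hence $u^2$ is convex and unbounded near $x_*$.
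\end{proof}

From now on all points lie in a fixed bounded interval. We call a solution \emph{large} if $w$ has a zero $y_0$ at which $S(y_0)$ is sufficiently large. Limits and the symbols $o(1),O(1)$ refer to $S(y_0)\to\infty$.

\begin{lemma}\label{LEM large}
Large solutions have the following properties.
\begin{enumerate}
\item[(i)] $S(x)\to\infty$, uniformly at the points where the solution exists.
\item[(ii)] If $w\ge0$ on $[y,x]$, then $x\le\tau(y)+o(1)$.
\item[(iii)] The number of zeros of $u$ in a subinterval of a well, of fixed length, tends to infinity. In particular, thin wells have length $o(1)$.
\item[(iv)] If a hump ends in a double zero $y$, then $|u(y)|\to\infty$ and $u(y)u'(y)>0$.
\item[(v)] If a hump ends at $y$ and $u(y)=0$, then $M=-w'(y)\to\infty$, and $y$ starts a well of length at least $d$. The solution exists up to $\tau(y)$, and
\[
|u|\le e^{-c_0\sqrt M}\ \text{ on }[y-\tfrac d4,\tau(y)],\qquad|u'|\le e^{-c_0\sqrt M}\ \text{ on }[y,\tau(y)],
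\]
where $c_0>0$ depends only on $d$ and a lower bound for $\chi_1$.
\item[(vi)] If $y$ is a double zero or the left end of a thin well, then $\int_{y-r}^y(y-x)u^2dx\to\infty$ for some $r=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue along sequences, and may assume that all points involved converge.

(i) Suppose that $S(x)$ stays bounded, where, say, $x>y_0$. Along a subsequence the states at $x$ converge. The limiting solution cannot exist back to $\lim y_0$, since $S(y_0)\to\infty$. So it blows up backwards, and it enters the mirror image of $\mathcal E$ at a point to the right of $\lim y_0$. The approximating solutions do the same. By Lemma~\ref{LEM blow} this contradicts $w(y_0)=0$.

(ii) Otherwise $w\ge0$ on a fixed neighborhood of a fixed interval $[a,b]$ with $b>\tau(a)$. By \eqref{KO}, $u$ is bounded on $[a,b]$. If $w$ were bounded there as well, so would be $S$. Hence $\max_{[a,b]}w\to\infty$, and $w/\max_{[a,b]} w$ subconverges in $C^1$ to a nontrivial nonnegative solution of $z''+4pz=0$. But by Sturm's separation theorem every nontrivial solution changes sign in $(a,b)$.

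(iii) Suppose that the number of zeros in such an interval $I$ stays bounded. By Sturm's comparison theorem, $w$ is bounded at some point of the middle third of $I$. Being convex and negative, $w$ is then bounded on $I$, and $w'$ is bounded on the middle third. Since $w''\ge\chi_2u^2$, the function $u$ is bounded in $L^2$ there. It solves a linear equation with bounded coefficients, so $S$ is bounded there, contrary to (i).

(iv) Humps are longer than $d$, so $u(y-\frac d2)$ is bounded by \eqref{KO}. If $u(y)$ were bounded, \eqref{MP} and \eqref{duh} would bound $u$ and $w$, and hence $S$, on $[y-\frac d2,y]$. Thus $|u(y)|\to\infty$. The mirror image of Lemma~\ref{LEM KO} now excludes $u(y)u'(y)\le0$.

(v) By \eqref{KO} and \eqref{MP}, $u$ is bounded on $[y-\frac d2,y]$. On this interval variation of constants gives
\[
|u(x)|\ge\tfrac12|u'(y)|(y-x),\qquad w(x)\ge\tfrac12M(y-x).
\]
So $u'(y)$ is bounded, and $M\to\infty$ by (i). On $[y-\frac d2,y-\frac d8]$ we have $u''=Vu$ with $V\ge cM$, and the maximum principle gives $|u(y-\frac d4)|\le Ce^{-2c_0\sqrt M}$. The same bound follows for $u$ on $[y-\frac d4,y]$ and for $u'(y)$.

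On $[y,\tau(y)]$, as long as $|u|\le1$, we have $w=-Mz_y+O((x-y)^2)$, and so
\[
u''+(M\chi_1z_y+O(1))u=0 .
\]
Given $\eta>0$, choose a fixed smooth $\kappa\ge\eta$ such that $\int_y^{\tau(y)}|\chi_1z_y-\kappa^2|\le C\eta^2$ far enough along the sequence. Then $E=u'^2+M\kappa^2u^2$ satisfies
\[
E'\le\big(\eta^{-1}\sqrt M\,|\chi_1z_y-\kappa^2|+C_\eta\big)E,\qquad\text{whence}\qquad E\le C_\eta e^{C\eta\sqrt M}u'(y)^2 .
\]
For small $\eta$ this proves the estimates up to $\tau(y)$. The formula for $w$ shows that $w<0$ on $(y,y+d]$.

(vi) Let $\lambda=|u(y)|^{1/2}+|u'(y)|^{1/3}+|w'(y)|^{1/3}$, so that $\lambda\to\infty$. The pair $(U,W)(t)=\lambda^{-2}(u,w)(y+t/\lambda)$ solves a system of the form \eqref{sys}, with $p/\lambda^2$ in place of $p$ and with bounded data. It is therefore bounded on a fixed interval $|t|\le c$. If $(U,U')(0)\to0$, then $W\to-t$ locally uniformly. In that case $y$ starts a well with many zeros of $u$, which is excluded. Hence $\int_{-c}^0|t|U^2dt$ is bounded below. The integral in (vi), with $r=c/\lambda$, is $\lambda^2$ times this one.
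\end{proof}

Let $y$ be a zero of $w$ with $w'(y)\ge0$, for a large solution. By (ii) there are two possibilities.
\begin{itemize}
\item The solution \emph{escapes} from $y$: it blows up before $w$ vanishes again. We let $\sigma=\pm1$ be the sign of $u$ near the blow-up point.
\item The solution \emph{returns}: $y$ starts a hump $(y,\hat y)$. We let $\sigma=\sgn u(\hat y)\in\{0,\pm1\}$. We denote by $\check y$ the right end of the well starting at $\hat y$, with $\check y=\hat y$ if $\hat y$ is a double zero.
\end{itemize}

\begin{lemma}\label{LEM cont}
Let a large solution and such a zero $y$ depend continuously on a parameter. The returning solutions form a closed set, on which $\hat y$ and $\check y$ are continuous. The sets $\{\sigma=1\}$, $\{\sigma=-1\}$ and $\{\hat y\text{ exists and is simple}\}$ are open. If $u(y)=0$, then $\sigma=\sgn u'(y)$.
\end{lemma}

\begin{proof}
No solution of the family has a zero of $w$ in $(y,y+d]$. Escape with a given sign is an open condition by Lemma~\ref{LEM blow}, and simple zeros persist. If $\hat y$ is a double zero, then by Lemma~\ref{LEM large}(iv) the state lies in $\mathcal E$ immediately to its right. For nearby solutions, all zeros of $w$ to the right of $y$ therefore lie close to $\hat y$, and from there on $u$ has the sign of $u(\hat y)$. This proves the first two assertions.

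Suppose $u(y)=0$. While $w\ge0$, the function $u$ cannot vanish again before the first conjugate point of $y$ for $v''+pv=0$. That point exceeds $\tau(y)$ by a fixed amount, so the last assertion follows from Lemma~\ref{LEM large}(ii).
\end{proof}

\section{Proof of Theorems~\ref{THM high} and \ref{THM ball}(i)}\label{S5}

\subsection{The main idea and some topological lemmas}

We look for a solution with one long well, followed by $k\ge1$ humps separated by thin wells. The lengths of the humps are essentially fixed. The length of the long well is adjustable, and we use it to place the end of the last hump at $x=1$. The argument is an instance of the method of stretching along paths of Papini and Zanolin \cite{PZ}.

Fix $k$, and let $y$ be a zero with $w'(y)>0$. We say that a large solution \emph{lands at $\ell$} if $y$ is followed by $k$ humps separated by $k-1$ thin wells, and the last hump ends in a double zero $\ell$. By Lemma~\ref{LEM large}(ii) and (iii),
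\begin{equation}\label{land}
\tau^k(y)<\ell\le\tau^k(y)+o(1).
\end{equation}
A continuous path of large solutions, with a continuously varying zero $y$, is \emph{stretched at $y$} if its two end solutions escape from $y$ with opposite signs.

\begin{lemma}\label{LEM prufer}
Suppose that along a path of solutions a well $(a,b)$ varies continuously, and that either $u(a)\neq0$ throughout or $u(a)=0$ throughout. Suppose the well contains at most $N$ zeros of $u$ at the start of the path and at least $N+2$ at its end. Then there is a subpath on which the well contains at most $N+1$ zeros, and at whose two ends $u(b)=0$, with opposite signs of $u'(b)$.
\end{lemma}

\begin{proof}
After a change of sign of $u$, the Pr\"ufer angle $\vartheta$, with $\tan\vartheta=u/u'$, can be chosen continuously with $\vartheta(a)\in[0,\pi)$. The number of zeros is the number of integers $n\ge1$ with $n\pi<\vartheta(b)$. Take a subpath on which $\vartheta(b)$ runs from $(N+1)\pi$ to $(N+2)\pi$ and stays between these values.
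\end{proof}

\begin{lemma}\label{LEM stretch}
A path that is stretched at $y$ contains a landing solution.
\end{lemma}

\begin{proof}
Let $s\in[0,1]$ be the parameter, with $\sigma=1$ at $s=0$. By Lemma~\ref{LEM cont} there is a first $s_2$ at which $\sigma\ne1$, and there $\sigma=0$. By Lemma~\ref{LEM large}(v) and (iii), at $s_2$ the zero $\hat y$ is simple and the well $(\hat y,\check y)$ contains many zeros of $u$. Let $(s_1,s_2]$ be the maximal interval ending at $s_2$ on which the solution returns with $\hat y$ simple. At $s_1$ it returns with a double zero. This proves the lemma for $k=1$.

For $s$ slightly above $s_1$ the well is close to that double zero, so it contains no zero of $u$. Lemma~\ref{LEM prufer} with $N=0$ gives a subpath of $(s_1,s_2)$ along which the well is thin, and at whose ends $u(\check y)=0$ with opposite signs of $u'(\check y)$. These end solutions escape from $\check y$. Otherwise the mirror image of Lemma~\ref{LEM large}(v) would give a thin well of length at least $d$. By Lemma~\ref{LEM cont} the subpath is stretched at $\check y$, and we conclude by induction on $k$.
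\end{proof}

\begin{proposition}\label{PROP rect}
Let $\mathcal R$ be a closed rectangle, and let $C_+,C_-$ be disjoint closed subsets, each containing one of the horizontal sides. Let $\mathcal K\subset\mathcal R$ be a closed set containing $\mathcal R\setminus(C_+\cup C_-)$. Suppose that a large solution and a zero $y$ with $w'(y)>0$ depend continuously on a parameter in $\mathcal K$, and that
\begin{enumerate}
\item[(a)] every path in $\mathcal R\setminus(C_+\cup C_-)$ joining the vertical sides has a subpath that is stretched at $y$;
\item[(b)] landing solutions with parameter in $\mathcal K\cap C_\pm$ satisfy $\pm(\ell-1)>0$.
\end{enumerate}
Then some solution of the family lands at $1$.
\end{proposition}

\begin{proof}
Let $\mathcal L\subset\mathcal K$ be the set of landing parameters. Applying Lemma~\ref{LEM cont} to the successive humps, we see that $\mathcal L$ is closed and that $\ell$ is continuous on it. Indeed, an intermediate well cannot shrink to a double zero, because nearby solutions would then have no further hump. The limiting wells are thin because the zeros of $u$ are simple.

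By (a) and Lemma~\ref{LEM stretch}, the compact set $\mathcal L\cup C_+\cup C_-$ meets every path joining the vertical sides. The crossing lemma \cite{PaZ} states that a compact set with this property contains a connected subset meeting both horizontal sides. If $\ell\ne1$ on $\mathcal L$, our set is the disjoint union of the two closed sets $C_\pm\cup\{\pm(\ell-1)\ge0\}$, each containing one horizontal side. This is a contradiction.
\end{proof}

Below, the coefficients of the system are extended by $1$ outside $[0,1]$. The positive zeros of $z$ are $x_n=\tau^n(0)$, $n\ge1$, and $\omega>\omega_n$ is equivalent to $x_n<1$.

\subsection{Concluding the proof of Theorem~\ref{THM high}}

Since $x_2<1$, there are $k\ge1$ and $y_*\in(x_1,x_2]$ with $\tau^k(y_*)=1$. Fix $\delta>0$ with $x_1+\delta<y_*$. Consider the data
\[
(u,u',w,w')(0)=(\lambda\cos\theta,\lambda\sin\theta,0,0),\qquad(\lambda,\theta)\in\mathcal R=[\lambda_0,\lambda_1]\times[0,\pi],
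\]
with $\lambda_0$ large. Let $\sigma$ refer to the zero at the origin. For returning solutions let $(0,y_1)$ be the first hump, and let $y$ be the end of the following well, with $y=y_1$ for a double zero. Then $x_1<y_1\le x_1+o(1)$.

If $y\le x_2$, the left side of \eqref{wronsk} is nonpositive at $y$. On the other hand $\int_0^{x_1}z\chi_2u^2\to\infty$, by the mirror image of Lemma~\ref{LEM large}(vi). Therefore
\begin{equation}\label{key}
y\le x_2\quad\Longrightarrow\quad\max_{[x_1,y]}|u|\to\infty .
\end{equation}
By Lemma~\ref{LEM large}(v) it follows that $y>x_2$ whenever $\sigma=0$.

In the next formulas, a condition on $y$ includes the requirement that the solution returns. The set $\{y>x_1+\delta\}$ is open and contains $\{\sigma=0\}$. Define the closed sets
\[
C_-=\{\sigma\ge0\}\setminus\{y>x_1+\delta\},\quad C_+=\{\sigma\le0\}\cup\{y\ge y_*\},\quad\mathcal K=\{\sigma\ge0,\ y\ge x_1+\delta\}.
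\]
The sets $C_\pm$ are disjoint. By Lemma~\ref{LEM blow}, $C_-$ contains the side $\theta=0$ and $C_+$ contains the side $\theta=\pi$. We have $y\ge y_*$ on $\mathcal K\cap C_+$ and $y=x_1+\delta$ on $\mathcal K\cap C_-$. So (b) follows from \eqref{land}.

Outside $C_+\cup C_-$ we have $u(y_1)>0$ and $x_1+\delta<y<x_2$. For $\lambda=\lambda_0$ the number of zeros of $u$ in $(y_1,y)$ is bounded by some $N$, by compactness. By Lemma~\ref{LEM large}(iii) we can choose $\lambda_1$ so that it is at least $N+2$ for $\lambda=\lambda_1$. Lemma~\ref{LEM prufer} then gives, in any path as in (a), a subpath at whose ends $u(y)=0$ with opposite signs of $u'(y)$. If one of these end solutions returned from $y$, the mirror image of Lemma~\ref{LEM large}(v) would make $u$ small on $[\tau^{-1}(y),y]\supset[x_1,y]$, contrary to \eqref{key}. So (a) holds.

Proposition~\ref{PROP rect} gives a real solution with double zeros at $0$ and $1$, and with $\lambda\ge\lambda_0$. Since $\lambda_0$ can be arbitrarily large, Theorem~\ref{THM high} is proved.

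\subsection{Concluding the proof of Theorem~\ref{THM ball}(i)}

Now $x_k<1\le x_{k+1}$ for some $k\ge1$. Fix $\delta\in(0,d)$ with $\tau^k(\delta)<1$. We solve the radial system with
\[
u(0)=w(0)=0,\qquad u'(0)=a>0,\qquad w'(0)=-M<0 .
\]
This is a Volterra system with bounded kernels for $(u/x,w/x)$, so it is well posed. Formula \eqref{duh} holds at the origin. It shows that the solution starts with a well $(0,y)$, where $y\le x_1$ depends continuously on $(M,a)$. Put $m=w'(y)$. By convexity, $|w|\le\min\{Mx,m\}$ in this well. Hence
\begin{equation}\label{coul}
|u''|\le C(1+m)|u|/x\ \text{ on }(0,y),\qquad u=ax\big(1+O((1+m)x)\big),
\end{equation}
where the second formula follows from Gronwall's inequality and holds for $x\le\min\{y,(1+m)^{-1}\}$.

We claim that $m\to\infty$ if $y\ge\delta$ and $M+a\to\infty$. Indeed, if $m$ is bounded, then \eqref{wronsk} at $y$ bounds $\int_0^\delta u^2$. By \eqref{coul}, $a$ and $u/x$ are then bounded. So $w=-Mz+O(1)$, and evaluation at $\delta$ bounds $M$.

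Let $\delta'\in(0,\delta/2)$ be a constant, to be fixed below. On $x\ge\delta'$ our system coincides with one of the kind studied in Section~\ref{S4}. By the claim, our solutions are large when $y\ge\delta$ and $M\ge M_0$, with $M_0$ large.

If $M$ is bounded, so is the number of zeros of $u$ in the well, uniformly in $a$, because $|w|/x\le M$. Let $N$ be such a bound for $M=M_0$. By Lemma~\ref{LEM large}(iii), the number of zeros tends to infinity if $y\ge\delta$ and $M+a\to\infty$. We can therefore choose $M_1$ so that it is at least $N+2$ when $M=M_1$ and $y\ge\delta$. We can then choose $a_1$ so that $y<\delta$ when $a=a_1$ and $M\le M_1$. In $\mathcal R=[M_0,M_1]\times[a_0,a_1]$ consider the closed sets
\[
C_-=\{y\le\delta\},\qquad\mathcal K=\{y\ge\delta\},\qquad C_+=\{\text{the solution exists and }|u|\le x\text{ on }[0,x_1]\}.
\]
For small $a_0>0$ the side $a=a_0$ lies in $C_+$. On $C_+$ we have $w\le-Mz+Cx^3$ on $[0,x_1]$, so $y>d$. Thus $C_+\cap C_-=\emptyset$.

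\emph{Condition (b).} On $\mathcal K\cap C_-$ it follows from \eqref{land}. Consider a landing solution in $C_+$. Its first hump ends at $\hat y>\tau(d)>x_1$. If $\hat y\le x_2$, the left side of \eqref{wronsk} is nonnegative at $\hat y$. Then $\int_{x_1}^{\hat y}|z|u^2\le C$, which contradicts Lemma~\ref{LEM large}(vi). Hence $\hat y>x_2$, and $\ell>\tau^{k-1}(x_2)\ge1$.

\emph{Condition (a).} By Lemmas~\ref{LEM prufer} and \ref{LEM cont} it suffices to show that a solution with $y\ge\delta$ and $u(y)=0$ which returns from $y$ belongs to $C_+$. The mirror image of Lemma~\ref{LEM large}(v) bounds $u$ on $[\delta',y+\frac d4]$, and also $u'(\delta')$, by $e^{-c_0\sqrt m}$. By \eqref{coul}, the function $E=u'^2+mu^2/x$ satisfies $|E'|\le(C\sqrt{m/x}+1/x)E$. Therefore
\[
xE(x)\le e^{2C\sqrt{m\delta'}}E(\delta'),\qquad0<x\le\delta' .
\]
The constants $c_0$ and $C$ do not depend on $\delta'$, and we fix $\delta'$ so that $C\sqrt{\delta'}<c_0$. Then $u$ is exponentially small in $\sqrt m$ on $(0,y+\frac d4]$. Using \eqref{coul} for $x\le m^{-2}$, we find that $u/x\to0$ uniformly there. Consequently $w=-Mz+o(1)$, so $y=x_1-o(1)$, and the solution belongs to $C_+$.

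Proposition~\ref{PROP rect} gives a real eigenfunction with $|w'(0)|\ge M_0$. On bounded subsets of $X$ the equation for $w$ bounds $w'(0)$. Since $M_0$ can be arbitrarily large, the proof is complete.

\section{Proof of Theorem~\ref{THM sym}}\label{S6}

By Theorem~\ref{THM high} we may assume $0<\omega\le\omega_2$. By symmetry, the interior zero of the second Dirichlet eigenfunction is $\frac12$. Hence $z>0$ on $(0,\frac12)$.

\subsection{The main idea and two auxiliary lemmas}

As in \cite{ABCHV}, we use reflection combined with conjugation to work on half of the slab. If $(u,w)$ solves \eqref{sys}, so does $(i\overline u(1-x),-\overline w(1-x))$. It is therefore enough to find a nontrivial solution on $[0,\frac12]$ with $w(0)=w'(0)=0$ and
\begin{equation}\label{match}
\Re u=\Im u,\qquad\Re u'=-\Im u',\qquad\Re w=\Im w'=0\qquad\text{at }x=\tfrac12 .
\end{equation}
Our solution is almost real. A boundary layer of $\Re u$ at $x=0$ launches a tall hump of $w$. Under the hump $\Im u$ oscillates rapidly and bends $w$ back towards zero. We adjust three parameters. The first controls the exponentially growing part of $\Re u$, by an exit argument in the manner of Wa\.zewski \cite{waz}. The second makes the hump end at $\frac12$, and the third sets the phase of the oscillation.

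Extend $\chi_1,\chi_2$ to positive $C^2$ functions on $[0,4]$, and put $p=1$ for $x>1$. For small $h>0$ let $(U,W)(t)=h^2(u,w)(ht)$. With the coefficients evaluated at $ht$, we consider
\begin{equation}\label{UW}
\begin{gathered}
U''+h^2pU=\chi_1W\overline U,\qquad W''+4h^2pW=\chi_2U^2,\\
U(0)=1,\qquad U'(0)=\mu+i\veps,\qquad W(0)=W'(0)=0 .
\end{gathered}
\end{equation}
For $h=\veps=0$ this is the real problem
\begin{equation}\label{limit}
a''=\chi_1(0)fa,\qquad f''=\chi_2(0)a^2,\qquad(a,a',f,f')(0)=(1,\mu,0,0).
\end{equation}
Fix a small $T>0$ and let $\mu_-=-2/T$. For $\mu\in[\mu_-,0]$ we have $a''=O(T^2)$ on $[0,T]$. So $a(T),a'(T)<0$ for $\mu=\mu_-$. Both numbers are positive for $\mu=0$, and hence for some $\mu_+\in(\mu_-,0)$. Fix $\rho_0>0$ such that $f(T)\ge2\rho_0$ for all $\mu\in[\mu_-,\mu_+]$. From now on
\[
\mu_-\le\mu\le\mu_+,\qquad h^2\le\veps\le h^{2/9},\qquad\delta=h^{1/5},
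\]
so that $\veps=o(\delta)$. In this section and in the Appendix, $h$ is sufficiently small and $o(\cdot)$ refers to $h\to0$. All estimates are uniform in $\mu$, $\veps$ and $\omega$.

In $C^1[0,T]$ we have $(U,W)=(a,f)+o(1)$. The imaginary parts are $O(\veps)$, since they solve a linear system. For $t\ge T$ write
\[
W=\rho e^{2i\phi},\qquad U=e^{i\phi}(A+iB),\qquad U'=e^{i\phi}(A_1+iB_1),
\]
with $\rho>0$, $\phi$ continuous and $\phi(T)=O(\veps)$. Put $\kappa=\sqrt{\chi_1\rho}$ and $j=\Im(\overline WW')=2\rho^2\phi'$. Then
\begin{equation}\label{polar}
\begin{aligned}
A'&=A_1+\phi'B,&A_1'&=(\kappa^2-h^2p)A+\phi'B_1,\\
B'&=B_1-\phi'A,&B_1'&=-(\kappa^2+h^2p)B-\phi'A_1,\\
\rho''&=j^2\rho^{-3}-4h^2p\rho+\chi_2(A^2-B^2),\quad&j'&=-(\chi_2/\chi_1)(AB_1-BA_1)' .
\end{aligned}
\end{equation}
The exponential and the oscillatory components are measured by
\[
N_A=\kappa A^2+A_1^2/\kappa,\qquad N_B=\kappa B^2+B_1^2/\kappa .
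\]
Let $t_*$ be the first $t\ge T$ at which $AA_1\ge\delta^2$ or $\rho=\rho_0$. If $\rho(t_*)=\rho_0$, we say that the solution \emph{descends}. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{LEM apriori}
The solution exists up to $t_*$, we have $t_*<3/h$, and $t_*$ is continuous in $(\mu,\veps,h)$. On $[T,t_*]$,
\begin{gather*}
\sqrt{N_B}+|j|+|\phi|\le C\veps,\qquad|\rho'|\le C,\qquad|\kappa'|\le C\rho^{-1/2},\qquad\int_T^{t_*}\rho^{-3/2}\le C,\\
AA_1\ge-Ce^{-ct}-C\veps^4,\qquad N_A(t)+\int_t^{t_*}\kappa N_A\le C(e^{-ct}+\delta^2).
\end{gather*}
If the solution descends, then $\rho'(t_*)\le-c$ and $t_*\ge ch^{-3/4}$.
\end{lemma}

\begin{lemma}\label{LEM osc}
There is a constant $T_1\ge T$ such that, for descending solutions, $N_B\ge c\veps^2$ on $[T_1,t_*]$, and $\veps^{-1}(\sqrt\kappa B,B_1/\sqrt\kappa)(T_1)$ converges to a fixed nonzero vector as $h\to0$.
\end{lemma}

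\subsection{The end of the hump}

Consider a descending solution. In this subsection $A,A_1,B,B_1$ denote the values at $t_*$. Put $n=|A|+|A_1|+\veps$, so that $n\le C\delta$.

On any interval of fixed length after $t_*$, Gronwall's inequality gives $|U|+|U'|\le Cn$ and $W''=o(1)$. Thus $W=\rho_0+\rho'(t_*)(t-t_*)+o(1)$ in $C^1$. The function $\Re(\overline WW')$ therefore has a first zero $t_0>t_*$. This zero is simple and depends continuously on the parameters, and
\[
c\le t_0-t_*\le C,\qquad W(t_0)=o(1).
\]
Write $-W'(t_0)=|W'(t_0)|e^{2i\psi}$ with $\psi=o(1)$, and put
\[
\xi+i\eta=e^{-i\psi}U,\qquad\widetilde W=e^{-2i\psi}W .
\]
By construction,
\begin{equation}\label{Wmatch}
\Re\widetilde W(t_0)=\Im\widetilde W'(t_0)=0 .
\end{equation}
On $[t_*,t_0]$ we have $V=\chi_1\Re\widetilde W\ge0$ and $\Im\widetilde W=o(1)$. Hence
\begin{equation}\label{airy}
\xi''=V\xi+o(n),\quad\eta''=-V\eta+o(n),\quad(\xi,\xi',\eta,\eta')(t_*)=(A,A_1,B,B_1)+o(n).
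\end{equation}
Since $V\ge0$, it follows that $\xi(t_0)=m_1A+m_2A_1+o(n)$ with $c\le m_1,m_2\le C$. By Lemma~\ref{LEM apriori} and $\veps\ge h^2$ we have $AA_1\ge-o(\veps^2)$. So if $A$ and $A_1$ have opposite signs, the smaller one is $o(\veps)$. We conclude that
\begin{equation}\label{xi}
\xi(t_0)\sgn(A+A_1)\ge c(|A|+|A_1|)-o(\veps),\qquad|\eta(t_0)|\le C\veps+o(n).
\end{equation}

\subsection{Concluding the proof of Theorem~\ref{THM sym}}

Let $h_1$ be small, and let $h_0<h_1$ be chosen below. The parameters $(\mu,\veps,h)$ with $h_0\le h\le h_1$ form a topological cube. We construct one function for each pair of opposite faces.

\medskip\noindent\emph{The faces $\mu=\mu_\pm$.}
The function $\Xi=(A+A_1)(t_*)$ is continuous on the cube. For $\mu=\mu_\pm$ we have $t_*=T$ and $\pm\Xi>\delta$. If $AA_1\ge\delta^2$ at $t_*$, then $|\Xi|\ge2\delta$. So on $\{|\Xi|\le\delta\}$ the solution descends, and there we define
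\[
F_1=\xi(t_0)-\eta(t_0).
\]
By \eqref{xi}, $F_1$ has the sign of $\Xi$ where $|\Xi|=\delta$. Using Tietze's theorem, extend $F_1$ continuously to the cube so that $\pm F_1>0$ on $\{\pm\Xi\ge\delta\}$. On $Z_1=\{F_1=0\}$ the solution descends, and \eqref{xi} gives $n\le C\veps$.

\medskip\noindent\emph{The faces $\veps=h^2$ and $\veps=h^{2/9}$.}
On $Z_1$ put $F_2=ht_0-\frac12$.

Let $\veps=h^2$, and suppose that $ht_0\le\frac12$. On $[0,t_0]$ we have $|\Im U|\le C\veps$. The function $Z(t)=z(ht)/h$ satisfies $0\le Z\le C/h$ and $|Z'|\le C$ there. By \eqref{wronsk},
\[
\Re(W'Z-WZ')(t_0)=\int_0^{t_0}Z\chi_2\big((\Re U)^2-(\Im U)^2\big)\ge c-C\veps^2h^{-2},
\]
where $c>0$ comes from the interval $[0,T]$. The left side is at most $o(1)$, since $\Re W'(t_0)<0$ and $W(t_0)=o(1)$. This contradiction shows that $F_2>0$ for $\veps=h^2$.

Next, integration of the equation for $\rho$ gives $\int_T^{t_*}B^2\le C$. By \eqref{polar},
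\[
(BB_1/\kappa^2)'=B_1^2/\kappa^2-B^2+O(\rho^{-3/2}),
\]
and so $\int_T^{t_*}N_B/\kappa\le C$. Since $\kappa\le Ch^{-1/2}$, Lemma~\ref{LEM osc} yields $h(t_*-T_1)\le Ch^{1/2}\veps^{-2}$. For $\veps=h^{2/9}$ the right side tends to zero, and thus $F_2<0$.

\medskip\noindent\emph{The faces $h=h_0$ and $h=h_1$.}
On $Z_2=Z_1\cap\{F_2=0\}$ write
\[
(\sqrt\kappa B,B_1/\sqrt\kappa)=\sqrt{N_B}\,(\sin\Theta,\cos\Theta),\qquad T_1\le t\le t_* .
\]
By Lemma~\ref{LEM osc}, $\Theta$ can be chosen continuous in $t$ and in the parameters, with $\Theta(T_1)$ bounded. From \eqref{polar},
\[
\Theta'=\kappa+O\big(|\kappa'|/\kappa+h^2+|\phi'|\sqrt{N_A/N_B}\big)=\kappa+O(\rho^{-1}).
\]
Here $t_*=\frac1{2h}+O(1)$, and H\"older's inequality gives $\int\rho^{-1}\le Ch^{-1/3}$. Hence $c/h\le\Theta(t_*)\le Ch^{-3/2}$.

We join $(\sqrt\kappa B,B_1/\sqrt\kappa)(t_*)$ to the vector $v=(\eta,\eta'+\xi')(t_0)$ by a curve that depends continuously on the parameters. It consists of segments to $(B,B_1)(t_*)$ and on to $(\eta,\eta')(t_*)$, then the arc $(\eta,\eta')(t)$ for $t_*\le t\le t_0$, and finally a segment to $v$. By \eqref{airy}, the first three pieces have length $O(\veps)$ and stay at distance at least $c\veps$ from the origin. The last segment also avoids the origin. Indeed, if $\eta(t_0)=0$, then $\xi(t_0)=0$, so \eqref{xi} and \eqref{airy} give $\xi'(t_0)=o(\veps)$, whereas $|\eta'(t_0)|\ge c\veps$.

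The angle thus changes by a bounded amount along the curve. We obtain a continuous function $\Theta_0$ on $Z_2$ with
\[
v=|v|(\sin\Theta_0,\cos\Theta_0),\qquad c/h\le\Theta_0\le Ch^{-3/2}.
\]
Choose an integer $N$ with $(N+\frac12)\pi>Ch_1^{-3/2}$, and then $h_0<h_1$ with $c/h_0>(N+\frac12)\pi$. The function $F_3=\Theta_0-(N+\frac12)\pi$ is negative for $h=h_1$ and positive for $h=h_0$.

\medskip
Extend $F_2$ and $F_3$ continuously, first to their two faces with the signs preserved, and then to the cube. The Poincar\'e--Miranda theorem \cite{miranda} states that continuous functions $F_1,F_2,F_3$ on a cube, with $F_i$ of opposite signs on the $i$th pair of faces, have a common zero. Such a zero lies in $Z_2$, and there
\[
ht_0=\tfrac12,\qquad\xi(t_0)=\eta(t_0),\qquad\xi'(t_0)=-\eta'(t_0).
\]
Together with \eqref{Wmatch}, these are the conditions \eqref{match} for the rotated solution.

We have found an eigenfunction with $|u(0)|\ge h_1^{-2}$. Letting $h_1\to0$ gives an unbounded set of them. If instead $h_1$ is fixed, then $h_0$ is independent of $\omega$, and the estimates above bound $(u,w)$ in $X$ by a constant independent of $\omega$. Since $\bm u=\omega^{-2}(u,-w)$, Theorem~\ref{THM sym} is proved.

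\section{Proof of Theorem~\ref{THM generic}}\label{S7}

Modulo rotations, shooting from $x=0$ offers three real parameters, while four real conditions must hold at $x=1$. We turn this count into a proof by transversality.

Let $\chi=(\chi_1,\chi_2)\in\mathcal M^r$, $\nu\in\RR$, $a>0$ and $\zeta\in\CC\setminus\RR$. Solve \eqref{sys} with $p=\nu q$ and $(u,u',w,w')(0)=(a,\zeta,0,0)$, and put
\[
\Phi(\chi,\nu,a,\zeta)=(w(1),w'(1))\in\RR^4 .
\]
This is a smooth map on the open set where the solution exists on $[0,1]$. By Lemma~\ref{LEM real}, every nontrivial solution of the boundary value problem with $0\le\nu\le\omega_1^2$ gives, after a rotation, a zero of $\Phi$.

\begin{lemma}
At each zero of $\Phi$, the derivative of $\Phi$ with respect to $\chi$ is surjective.
\end{lemma}

\begin{proof}
Denote variations by dots. Suppose that $\Re(\beta_0\dot w'(1)-\beta_1\dot w(1))=0$ for all $\dot\chi$, where $\beta_0,\beta_1\in\CC$. We must show that $\beta_0=\beta_1=0$. Let $(\alpha,\beta)$ solve the adjoint system
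\[
\alpha''+p\alpha=\chi_1\overline w\,\overline\alpha+2\chi_2u\beta,\qquad\beta''+4p\beta=\chi_1\overline u\alpha,
\]
with $(\alpha,\alpha',\beta,\beta')(1)=(0,0,\beta_0,\beta_1)$. Multiply the two linearized equations by $\alpha$ and $\beta$, integrate by parts and take real parts. This gives
\[
0=\int_0^1\dot\chi_1\Re(\alpha w\overline u)+\dot\chi_2\Re(\beta u^2)\,dx .
\]
Hence $\Re(\alpha w\overline u)\equiv\Re(\beta u^2)\equiv0$.

The solution is not essentially real, so $\Im(\overline uu')(1)\neq0$ by Lemma~\ref{LEM real}. Rotate $(u,w)$, and rotate $(\alpha,\beta)$ in the opposite direction. We may then assume that, with $s=x-1$,
\[
u=b(1+\gamma s+O(s^2)),\qquad b>0,\quad\Im\gamma\ne0 .
\]
Let $m(s)=\int_0^s(s-t)\chi_2(1+t)\,dt$, which is positive for $s<0$. Integrating the equations twice, we get
\[
w=b^2m\big(1+\tfrac23\gamma s+o(s)\big),\qquad\alpha=2bm\big(\beta_0+\tfrac13(\beta_1+\gamma\beta_0)s+o(s)\big).
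\]
Therefore
\[
\alpha w\overline u=2b^4m^2\big(\beta_0+(\tfrac13\beta_1+2\beta_0\Re\gamma)s+o(s)\big),
\]
and so $\Re\beta_0=\Re\beta_1=0$. Next, $\beta u^2=b^2(\beta_0+(\beta_1+2\gamma\beta_0)s+O(s^2))$ gives $\Re(\gamma\beta_0)=0$, whence $\beta_0=0$. Then $\beta=\beta_1s+O(s^3)$, and the $s^2$ term of $\beta u^2$ gives $\Re(\gamma\beta_1)=0$. Thus $\beta_1=0$.
\end{proof}

By the lemma, $\Phi^{-1}(0)$ and $\Phi^{-1}(0)\cap\{\nu=0\}$ are separable Banach manifolds. Their projections to $\mathcal M^r$ are Fredholm maps of index $0$ and $-1$, respectively. The Sard--Smale theorem \cite{smale} states that the regular values of a smooth Fredholm map between separable Banach manifolds form a residual set. Let $\chi$ be a regular value of both projections. Its fiber under the first is discrete, hence countable, which proves (i). Its fiber under the second is empty. So for $p=0$ the system \eqref{sys} has no nontrivial solution with $w=w'=0$ at both endpoints.

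If (ii) failed, there would be eigenfunctions with $\omega\to0$ for which $(u,w)$ stays bounded in $X$. By \eqref{sys}, a subsequence would converge in $C^1$, and then in $X$, to a solution of the problem with $p=0$. The limit is nontrivial by the lower bound \eqref{lower} of \cite{CHLV}. This contradiction completes the proof.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{LEM apriori}}

The estimates are clear if $t_*=T$, so assume $t_*>T$. Let $[T,s]$, with $s\le\min\{t_*,3/h\}$, be an interval on which the solution exists and
\begin{equation}\label{boot}
N_B\le\delta^2,\qquad|j|\le\delta,\qquad\int_T^s\rho^{-3/2}\le\delta^{-1}.
\end{equation}
These inequalities are strict at $s=T$. We prove the estimates of the lemma on $[T,s]$. They bound the solution and improve \eqref{boot}, so by continuity they hold up to $\min\{t_*,3/h\}$.

\medskip\noindent\emph{Step 1: the exponential component.}
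Let $G=AA_1$. Since $\kappa\ge c$, \eqref{polar} gives
\begin{equation}\label{G}
G'=\kappa N_A-h^2pA^2+\phi'(AB_1+BA_1)\ge\tfrac12\kappa N_A-\phi'^2N_B/\kappa .
\end{equation}
As $N_A\ge2|G|$, it follows that
\begin{equation}\label{Glow}
G\ge-Ce^{-ct}-C\sup(\phi'^2N_B).
\end{equation}
By \eqref{boot}, both the supremum and the integral of $\phi'^2N_B$ are $O(\delta^3)$. Integrating \eqref{G} and using $G(s)\le\delta^2$, we obtain
\begin{equation}\label{intA}
\int_t^s\kappa N_A\le C(e^{-ct}+\delta^2).
\end{equation}

\noindent\emph{Step 2: the energy.}
Put
\[
E=\frac{|U'|^2}{\chi_1}+\frac{|W'|^2}{2\chi_2}-\Re(\overline WU^2)+h^2|W|^2,\qquad\text{where }\Re(\overline WU^2)=\rho(A^2-B^2).
\]
The cubic terms cancel in $E'$, and
\[
|E'|\le Ch\big(|U'|^2+|W'|^2+h^2|U|^2+h^2|W|^2\big)\le Ch(E+2\rho A^2).
\]
Conservation of energy for \eqref{limit} gives $E(T)=\mu^2/\chi_1(0)+o(1)$, and $\mu\le\mu_+<0$. By \eqref{intA}, $\int\rho A^2\le C$. Gronwall's inequality therefore yields $c\le E\le C$.

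The equation for $\rho$, with \eqref{boot} and \eqref{intA}, gives $\rho'\le C$, so $\rho\le C/h$. Hence $|W''|\le C(1+N_A)$, while the energy gives $|W'|^2\le C(1+\kappa N_A)$. Using \eqref{intA} on intervals of unit length, we get $|W'|\le C$. Thus $|\rho'|\le C$ and $|\kappa'|\le C\rho^{-1/2}$. Now \eqref{polar} gives $|N_A'|\le C(\kappa N_A+\phi'^2N_B)$, and in the same way $N_A\le C(e^{-ct}+\delta^2)$. In particular $|\rho''|\le C$.

\medskip\noindent\emph{Step 3: the shape of $\rho$.}
Let $\rho_1=h^{-3/4}$, and note that $\delta^2\sqrt{\rho_1}\to0$. We have $\rho'(T)\ge2c_1$ for a constant $c_1>0$. While $\rho'\ge c_1$ and $\rho\le\rho_1$, the inequality $\rho''\ge-Ch^2\rho-C\delta^2\rho^{-1/2}$ shows that $\rho'$ decreases by at most $C(h^2\rho_1^2+\delta^2\sqrt{\rho_1})=o(1)$. So $\rho'\ge c_1$ until $\rho$ reaches $\rho_1$, which takes a time comparable to $\rho_1$.

After that time $N_A\le C\delta^2$. Whenever $\rho\le\rho_1$ we then have $E=\rho'^2/(2\chi_2)+o(1)$, so $|\rho'|\ge c$. Thus, once $\rho$ has come back to $\rho_1$, it decreases with $\rho'\le-c$. It follows that
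\[
\int_T^s\rho^{-3/2}\le C+3h^{-1}\rho_1^{-3/2}\le C .
\]
This step also proves the assertions about descending solutions.

\medskip\noindent\emph{Step 4: the oscillatory component.}
We use the classical first correction to the adiabatic invariant $N_B$. Let $\gamma=\kappa'/\kappa^2$. By Step 2 and $\chi_1\in C^2$, we have $|\gamma|+|\gamma'|\le C\rho^{-3/2}$. Up to errors $O(h^2N_B+|\phi'|\sqrt{N_AN_B})$, \eqref{polar} gives
\[
N_B'=\gamma(\kappa^2B^2-B_1^2),\qquad(BB_1)'=B_1^2-\kappa^2B^2 .
\]
Let $\widetilde\gamma$ be the truncation of $\gamma$ to $[-1,1]$. It differs from $\gamma$ only where $\rho\le C$. The function $\widetilde N=N_B+\widetilde\gamma BB_1$ lies between $\frac12N_B$ and $\frac32N_B$, and
\begin{equation}\label{adiab}
|\widetilde N'|\le C\rho^{-3/2}\Big(\widetilde N+|j|\sqrt{N_A\widetilde N}\Big).
\end{equation}
Put $m(t)=\veps+\max_{[T,t]}\sqrt{N_B}$. The function $\chi_2/\chi_1$ has bounded total variation, so integration by parts in the equation for $j$ gives $|j|\le Cm$. Then \eqref{adiab} gives $m(t)^2\le C\veps^2+C\int_T^t\rho^{-3/2}m^2$, and $m\le C\veps$ by Gronwall's inequality. Consequently $|j|+|\phi|\le C\veps$, and \eqref{Glow} gives the stated bound for $AA_1$. All the inequalities \eqref{boot} have now been improved.

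\medskip\noindent\emph{Step 5: the stopping time.}
Suppose that $t_*\ge3/h$. On $[1/h,3/h]$ we have $p=1$, and $\rho''+4h^2\rho$ is bounded above by a nonnegative function with integral $O(\delta^2)$. Multiply by $\sin(2ht-2)$ and integrate over $[1/h,(1+\frac\pi2)/h]$. We get $\rho(1/h)\le C\delta^2/h<\rho_1$. By Step 3, $\rho$ then reaches $\rho_0$ within a further time $O(\rho_1)$, a contradiction.

Finally, both stopping conditions are met transversally. If $\rho(t_*)=\rho_0$, then $\rho'(t_*)<0$. If $G(t_*)=\delta^2$, then the right side of \eqref{G} is at least $c\delta^2-C\veps^4>0$ near $t_*$. Hence $t_*$ is continuous in the parameters.

\subsection{Proof of Lemma~\ref{LEM osc}}

Consider descending solutions with $h\to0$, and suppose that $\mu\to\mu_*$. By Lemma~\ref{LEM apriori}, $(U,W)$ converges locally in $C^1$ to a global solution $(a,f)$ of \eqref{limit} in which $a$ and $a'$ decay exponentially. Since $f>0$ for $t>0$, convexity shows that $a>0$ and $a'<0$. Also $f'$ increases to a finite positive limit. For $t\ge T$ we have $a''\ge ca$, so the maximum principle gives
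\begin{equation}\label{tail}
\int_t^\infty a\le Ca(t).
\end{equation}
There is only one such $\mu_*$. Indeed, for two positive solutions with $\mu_1<\mu_2$, the difference $a_2-a_1$ is convex as long as it is positive, so it cannot tend to zero. The limit is therefore independent of the sequence.

Write $\alpha=\chi_1(0)$ and $\beta=\chi_2(0)$. The pair $\veps^{-1}(\Im U,\Im W)$ converges locally in $C^1$ to the solution of
\begin{equation}\label{lin}
b''=\alpha(ga-fb),\qquad g''=2\beta ab
\end{equation}
with $(b,b',g,g')(0)=(0,1,0,0)$. For $t\ge T$ we have $\phi/\veps\to g/(2f)$, so $g/f$ is bounded. Moreover,
\[
\veps^{-1}(B,B_1)\to(b,b')-\frac g{2f}(a,a').
\]
Let $\nu(t)$ be the limit of $\sqrt{N_B(t)}/\veps$. We claim that $\nu$ does not decay exponentially.

Suppose that it does. Then so do $b$ and $b'$, and $g'$ has a limit. The pair $(a,2f)$ also solves \eqref{lin}. Subtracting a multiple of it, we obtain a solution, again denoted by $(b,g)$, such that
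\[
b\not\equiv0,\qquad g(0)=g'(0)=0,\qquad b,\ b',\ g'\text{ decay exponentially}.
\]
In particular $g$ is bounded. Let $P=b'^2/\alpha+fb^2$. Then $P'=f'b^2+2gab'\ge-Ca\sqrt P$. By \eqref{tail}, $\sqrt P\le Ca$, and so $|b|\le Ca$ and $|g'|\le Ca^2$ for $t\ge T$. Hence
\[
Y=\frac1a\Big(P+\frac{g'^2}{2\beta}\Big)-2gb
\]
tends to zero at infinity. On the other hand $Y(0)\ge0$, and by \eqref{lin}
\[
Y'=-\frac{a'}{a^2}\Big(P+\frac{g'^2}{2\beta}\Big)+\frac{f'b^2}a\ge0 .
\]
So $Y\equiv0$, and therefore $b\equiv0$. This contradiction proves the claim.

By \eqref{adiab} and Lemma~\ref{LEM apriori}, for $T\le T_1\le t\le t_*$,
\[
\sqrt{N_B(t)}\ge c\sqrt{N_B(T_1)}-C\veps(e^{-cT_1}+\delta),
\]
with constants independent of $T_1$. By the claim we can fix $T_1$ so that $c\,\nu(T_1)>Ce^{-cT_1}$. Both assertions of the lemma follow.

\end{document}
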